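# Break Points in Continuous Piecewise Linear Regression: A Near-Linear Time Block Method and NP-Hardness of the Exact Fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many time series are summarized by a continuous trend whose slope changes at a few unknown break points. Least squares fitting of such trends has been studied since the 1960s, but it has remained open whether the best fit can be computed in polynomial time. This paper shows that the problem is NP-hard, for both squared and absolute error, which answers a question of Aronov, Asano, Katoh, Mehlhorn and Tokuyama. It follows that training a two-layer ReLU network is NP-hard already with one input. We also show that the penalized least squares problem becomes easy once the penalty may move by a factor $1+\varepsilon$. A multi-step method, based on block fits, hard-thresholding and local search, attains this guarantee in $\widetilde O(T/\varepsilon^2)$ operations for every series of length $T$ sampled at a bounded rate. For equally spaced data with Gaussian noise, the same method returns the exact optimum in polynomial time with high probability.

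## 1 Introduction.

Changes in the *slope* of a trend are of interest in many fields, including epidemiology [16] and finance [17]. The standard model is a continuous piecewise linear function, known as a joinpoint model, a linear spline with free knots, or a polyline. The standard estimator minimizes the residual error under a bound or a penalty on the number of break points. Its study goes back at least to Hudson [15].

If the fit may jump, the segments can be estimated separately. Dynamic programming is then exact [7], and fast approximations are available [1, 18]. Continuity links all the segments, and several ways of handling this have been proposed. Enumeration [15] is exponential in the number of break points. Dynamic programming applies once the fitted values are restricted to a finite grid [8, 20]. The CPOP algorithm [10, 11] is exact, but has no polynomial running time bound, and recent work on pruning leaves models with linked segments for future research [21]. Trend filtering [17] and multiscale search [5] are fast, but compute different estimators. Polynomial algorithms exist for the maximum error [14], and for a single break point shared by several series [19].

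The closest work is that of Aronov et al. [2]. They gave fully polynomial approximation schemes for squared and absolute error, and left the complexity of the exact problems open. The same question arises for two-layer ReLU networks. These can be trained in polynomial time when both width and dimension are fixed [3], while for unbounded width NP-hardness is known from input dimension two onward [12].

To our knowledge, therefore, the exact problem has been unclassified, and no method that scales to long series comes with a guarantee of near-optimality. This paper addresses both points. Our algorithm starts from the block segmentation scheme of Bai, Safikhani and Michailidis [4], developed for vector autoregressions. It holds the parameter fixed on blocks of time, screens candidates by hard-thresholding, and locates each break by a local search between the estimates on its two sides. Continuous trends and worst-case optimization are not considered in [4].

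With blocks of all dyadic sizes and a short list of estimates per block, this scheme gives a near-linear time algorithm. We also show where the difficulty lies: we construct data for which the blocks are evident and every local search has just two candidates, yet making these choices jointly is NP-hard. Section 2 presents the method and the theorems, Section 3 compares them with earlier results, and the Appendix contains the proofs.

## 2 Methods

### 2.1 Continuous Trend Models with Structural Breaks

The data are $(x_t,y_t)$, $t=0,\dots,T$, with $x_0<\dots<x_T$ and $T\ge2$. Let $\mathcal F$ be the class of continuous piecewise linear functions on $[x_0,x_T]$, and let $m(f)$ be the number of points at which the slope of $f$ changes. Let $\mathcal F_0\subset\mathcal F$ consist of the functions whose break points are sampling times. Define
$$
L_1(f)=\sum_t|y_t-f(x_t)|,\qquad L_2(f)=\sum_t(y_t-f(x_t))^2 .
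$$
For $L\in\{L_1,L_2\}$, the constrained and penalized problems are
$$
\min\{L(f): m(f)\le k\}\qquad\text{and}\qquad \min\{L(f)+\lambda(m(f)+1)\},\tag{1}
$$
where $k$ and $\lambda>0$ are part of the input. We write $F_\lambda(f)=L_2(f)+\lambda(m(f)+1)$. Minimizing $F_\lambda$ over $\mathcal F_0$ is the problem solved by CPOP, also called $\ell_0$ trend filtering.

**Notation:** A function is identified with its vector of values at the sampling times. For a set $J$ of indices, $\|\cdot\|_J$ is the Euclidean norm on $J$, and $\Pi_J$ is the orthogonal projection onto affine functions of $x$ on $J$. Intervals of indices contain only integers.

### 2.2 A Thresholded Block Chaining (TBC) Algorithm

The algorithm takes $\lambda>0$ and $\varepsilon\in(0,1]$ as inputs, and uses the constant $\kappa$ of Assumption A1 below. Dividing $y$ by $\sqrt\lambda$, we may take $\lambda=1$. Put $C_\kappa=66\kappa^2$.

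**Step 1. Candidate lines on blocks:** A block is an index interval $B=[s,s+n]\subset[0,T]$, together with sets of *entries* and *exits*. There are two types.

- A *short* block has $1\le n\le8\kappa$ and any $s$. Its only entry is $s$ and its only exit is $s+n$.
- A *long* block has $n\ge2\kappa$ a power of two and $s$ a multiple of $n$. Its entries are $[s-3n,s]\cap[0,T]$ and its exits are $[s+n,s+4n]\cap[0,T]$.

The *window* of a block extends from its first entry to its last exit. Under $\|\cdot\|_B$, the affine functions form a Euclidean plane. Place a square grid of mesh $\varepsilon/(60C_\kappa)$ in this plane. The grid points within distance 4 of the least squares line $\Pi_By$ are the *candidates* of $B$. Each candidate $\ell$ is labelled by its block and has tolerance intervals
$$
U(\ell,t)=[\ell(x_t)-\delta_n,\ \ell(x_t)+\delta_n],\qquad \delta_n=\frac{\varepsilon}{60\sqrt n}.
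$$

**Step 2. Hard-thresholding of entries and exits:** For an entry $a$, let $I^-(a)=[a+1,s]$, with the index 0 added if $a=0$. For an exit $b$, let $I^+(b)=[s+1,b]$. For the candidate $\ell$, retain $a$, respectively $b$, if
$$
\|\Pi_{I^-(a)}(y-\ell)\|\le3,\qquad\text{respectively}\qquad\|\Pi_{I^+(b)}(y-\ell)\|\le3.\tag{2}
$$
A *link* is a triple $(\ell,a,b)$ with $a$ and $b$ retained. It covers $I=I^-(a)\cup I^+(b)$, and its cost is $\|y-\ell\|_I^2+1+\varepsilon/2$.

**Step 3. Search within the windows:** A *chain* is a sequence of links $(\ell_j,t_{j-1},t_j)$, $j=1,\dots,p$, such that $t_0=0$, $t_p=T$, and $U(\ell_j,t_j)$ meets $U(\ell_{j+1},t_j)$ for every $j<p$. A cheapest chain is found from the recursions
$$
\begin{aligned}
D(\ell,t)&=\min\{\mathrm{Out}(\ell',t):U(\ell',t)\cap U(\ell,t)\neq\emptyset\},\qquad D(\ell,0)=0,\\
\mathrm{In}(\ell)&=\min_a\{D(\ell,a)+\|y-\ell\|^2_{I^-(a)}\},\\
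\mathrm{Out}(\ell,b)&=\mathrm{In}(\ell)+\|y-\ell\|^2_{I^+(b)}+1+\varepsilon/2 .
\end{aligned}\tag{3}
$$
Only retained entries and exits are used, and an empty minimum is $+\infty$. All entries of a block precede all its exits, so (3) can be evaluated in increasing order of time. We backtrack from the smallest $\mathrm{Out}(\ell,T)$.

**Step 4. Estimation of the trend:** Return the least squares fit $\widehat f$ among the functions in $\mathcal F_0$ whose break points lie in $\{x_{t_1},\dots,x_{t_{p-1}}\}$.

### 2.3 Computational Complexity of TBC

We treat $\kappa$ as a constant and count arithmetic operations, comparisons and square roots. Each block has $O(\varepsilon^{-2})$ candidates. Each index lies in the windows of $O(1)$ short blocks and of $O(1)$ long blocks of each size. Hence $N=O(\varepsilon^{-2}\log T)$ candidates are relevant at each time.

Every norm in (2) and (3) is obtained in constant time from cumulative sums of $x_t,x_t^2,y_t,x_ty_t,y_t^2$. To compute all $D(\ell,t)$ at a given $t$, sort the endpoints of the tolerance intervals. A sweep with a heap labels each endpoint with the smallest value of $\mathrm{Out}$ among the intervals covering it. Two closed intervals meet exactly when both contain one of these endpoints, so each $D(\ell,t)$ is a range minimum of the labels. This takes $O(N\log N)$ operations.

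Step 4 is a tridiagonal system in the basis of hat functions and costs $O(T)$. The total is
$$
O\big(\varepsilon^{-2}\,T\log T\,\log(2+\varepsilon^{-1}\log T)\big).\tag{4}
$$

### 2.4 Theoretical Results

The first two theorems use one assumption, which concerns only the sampling times.

- **A1** There is an integer $\kappa\ge1$ such that $x_{t+1}-x_t\le\kappa$ and $x_{t+\kappa}-x_t\ge1$ whenever these indices lie in $[0,T]$.

**Remark 1.** A1 bounds the sampling rate from above and below. It holds with $\kappa=1$ when $x_t=t$, and it allows a bounded number of nearly simultaneous observations. Nothing is assumed about the responses, or about the spacing and size of the breaks.

**Theorem 1.** *Suppose A1 holds. For every $y$, $\lambda>0$ and $\varepsilon\in(0,1]$, TBC uses the number of operations in (4) and returns $\widehat f\in\mathcal F_0$ with*
$$
F_\lambda(\widehat f)\le\min_{f\in\mathcal F_0}F_{(1+\varepsilon)\lambda}(f).\tag{5}
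$$

**Remark 2.** The bound implies a $(1+\varepsilon)$-approximation of $\min F_\lambda$, but is much stronger for noisy data. There the residual sum of squares has order $T$, so a fixed relative error can hide many break points. In (5) the error is $\varepsilon\lambda$ per segment.

The next theorem shows that the slack in (5) cannot be removed.

**Theorem 2.** *For rational inputs, both problems in (1) are NP-hard, for each of the losses $L_1,L_2$ and over each of the classes $\mathcal F,\mathcal F_0$. This remains true under A1 with $\kappa=6$, and also if the fit is required to be convex. Unless $\mathrm P=\mathrm{NP}$, no algorithm achieves (5) on these designs in time polynomial in the input length and $\log(1/\varepsilon)$.*

**Corollary 1.** *Minimizing the squared or absolute training error of a ReLU network with one input, one output and one hidden layer of given width is NP-hard.*

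**Remark 3.** The reduction uses numbers with polynomially many digits, so the hardness is of the weak type. Together with [2], this classifies the constrained problems: they admit fully polynomial approximation schemes, but no exact polynomial algorithm unless $\mathrm P=\mathrm{NP}$.

Exact computation is possible for regularly sampled noisy data.

- **A2** $x_t=t$ and $y_t=\mu_t+\sigma Z_t$, where $\mu$ is arbitrary, $\sigma>0$, and the $Z_t$ are independent standard Gaussian variables.

**Theorem 3.** *Suppose A2 holds. Let $\alpha\in(0,1)$ and $\varepsilon=\alpha/\{64T^5(1+\lambda/\sigma^2)\}$. With probability at least $1-\alpha$, TBC returns an exact minimizer of $F_\lambda$ over $\mathcal F_0$. Its cost is polynomial in $T$, $1/\alpha$ and $1+\lambda/\sigma^2$.*

**Remark 4.** The mean $\mu$ need not be piecewise linear. The polynomial has high degree, so this theorem establishes tractability and is not a recommendation for choosing $\varepsilon$.

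## 3 Results

The comparisons in this section concern proved guarantees. No numerical experiments are reported.

### 3.1 Tuning parameter selection

**(1)** $\lambda$: Any rule used for the exact estimator can be kept, such as a multiple of $\sigma^2\log T$ [11].

**(2)** $\varepsilon$: This is the relative precision to which the penalty is enforced. By (5), $\widehat f$ fits at least as well as every $f\in\mathcal F_0$ with $(1+\varepsilon)(m(f)+1)\le m(\widehat f)+1$.

**(3)** Block size: None has to be selected, because all dyadic sizes are used. This is why no minimum spacing between breaks is needed.

### 3.2 Comparison with Other Methods

| Method | Guarantee | Cost |
|---|---|---|
| Enumeration [15] | exact | exponential in $k$ |
| CPOP [10, 11] | exact | no polynomial bound |
| Fixed grid of values [8, 20] | optimal on the grid | quadratic in $T$ in the worst case |
| Aronov et al. [2] | factor $1+\varepsilon$ on the loss, $k$ free break points | polynomial, not near-linear |
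| TBC, Theorem 1 | factor $1+\varepsilon$ on the penalty only | $\widetilde O(T/\varepsilon^2)$ |
| TBC, Theorem 3 | exact with probability $1-\alpha$ | polynomial |

## 4 Discussion

When segments have unrelated parameters, as in [4], each break can be located from the estimates on its two sides. Under continuity, the position of one break affects the fit on every segment. Theorem 1 shows that a short list of lines per block captures this effect up to a small fraction of the penalty. Theorem 2 shows that capturing it exactly is NP-hard.

The hard instances satisfy A1 but are not equally spaced. We have not determined the worst-case complexity of the exact problem in the special case $x_t=t$, for which Theorems 1 and 3 are the best results we prove. Splines of higher degree and multivariate trends are other natural directions.

## Appendix A. Technical Proofs of Theoretical Results

### A.1 Proof of Theorem 1

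We round an optimal fit to a chain, and turn any chain into a continuous fit. Each conversion costs at most $\varepsilon/2$ per segment. Discretizing fitted values is classical [2, 8], and multiscale dictionaries of line segments appear in [9]. Here the thresholds (2) make the rounding error independent of the size of the residuals. Throughout, $\lambda=1$.

**Lemma 1.** *If $h$ is affine and $t$ lies in the window of $B=[s,s+n]$, then $|h(x_t)|\le C_\kappa\|h\|_B/\sqrt n$.*

*Proof.* For a short block, $|h(x_t)|\le\|h\|_B$ and $\sqrt n\le C_\kappa$.

For a long block, the first and the last $\lfloor n/4\rfloor+1$ indices contain points $t'$ and $t''$, respectively, at which $|h|\le2\|h\|_B/\sqrt n$. Since $t''-t'\ge n/2\ge\kappa$, A1 gives $x_{t''}-x_{t'}\ge n/(4\kappa)$. The slope of $h$ is therefore at most $16\kappa\|h\|_B/n^{3/2}$ in absolute value. Finally, $|x_t-x_{t'}|\le4\kappa n$ and $2+64\kappa^2\le C_\kappa$. ∎

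**Lemma 2.** *Let the link $(\ell,a,b)$ cover $I$, and let $h$ be affine with $h(x_a)\in U(\ell,a)$ and $h(x_b)\in U(\ell,b)$. Then $\big|\|y-h\|_I^2-\|y-\ell\|_I^2\big|\le\varepsilon/2$.*

*Proof.* We have $|h-\ell|\le\delta_n$ on $I$ and $|I|\le8n$, so $\|h-\ell\|_I\le\varepsilon/20$. Applying (2) on the two parts of $I$ gives $|\langle y-\ell,h-\ell\rangle_I|\le3\sqrt2\,\|h-\ell\|_I$. The difference is thus at most $6\sqrt2\,\varepsilon/20+\varepsilon^2/400\le\varepsilon/2$. ∎

*From an optimal fit to a chain.* Let $f^*$ minimize $F_{1+\varepsilon}$ over $\mathcal F_0$. Suppose $f^*$ is affine on an index interval $J$. Replacing its values on $J$ by $\Pi_Jy$ lowers the loss by $\|\Pi_J(y-f^*)\|^2$ and creates at most four break points. Hence
$$
\|\Pi_J(y-f^*)\|^2\le4(1+\varepsilon)\le8.\tag{6}
$$

Consider a segment $[a,b]$ of $f^*$. If $b-a\le8\kappa$, let $B$ be the short block $[a,b]$. Otherwise let $B=[s,s+n]$ be a longest dyadic interval inside $[a,b]$. Then $b-a<4n$, so $B$ is a long block with entry $a$ and exit $b$.

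By (6) with $J=B$, some candidate $\ell$ satisfies $\|\ell-f^*\|_B\le\varepsilon/(60C_\kappa)$. Lemma 1 gives $|\ell-f^*|\le\delta_n$ on $[a,b]$. By (6) again, both norms in (2) are at most $\sqrt8+\varepsilon/20<3$, so $(\ell,a,b)$ is a link.

The tolerance intervals of consecutive links both contain the value of $f^*$ at their common break point. These links therefore form a chain. By Lemma 2, its cost is at most $F_{1+\varepsilon}(f^*)$.

*From the cheapest chain to a fit.* At each interior $t_j$, choose a value in both tolerance intervals. At $0$ and $T$, use the value of the candidate. Let $f$ interpolate these values. Then $m(f)+1\le p$, and Lemma 2 shows that $L_2(f)+p$ is at most the cost of the chain. Step 4 gives $F_1(\widehat f)\le L_2(f)+p$, which proves (5). The operation count was established in Section 2.3. ∎

### A.2 Proof of Theorem 2 and Corollary 1

A steep convex trend confines each break to its own window, and a second component of the data leaves two positions in each window. What remains is a choice of signs. We reduce from PARTITION, which is NP-complete [13]: given positive integers $b_1,\dots,b_N$, decide whether $\sum_j\sigma_jb_j=0$ for some signs $\sigma_j$.

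#### A.2.1 A hard sign problem

For $\tau\in\mathbb R^k$, put $q(\tau)=\sum_{i,j}(-1/8)^{|i-j|}\tau_i\tau_j$.

**Lemma 3.** *Given positive integers $c_1,\dots,c_k$ with $k\ge2$, and a rational $Q$, it is NP-hard to distinguish $\min q\le Q$ from $\min q\ge Q+1$. The minimum is over $\tau_i=\pm c_i$.*

*Proof.* Changing the sign of every other coordinate replaces $-1/8$ by $\rho=1/8$. Index the coordinates by $-3N-1,\dots,3N+1$, and let $\langle e_i,e_j\rangle=\rho^{|i-j|}$ be the bilinear form of $q$. For $1\le j\le N$ and $p=3j$, define
$$
\gamma_j=\rho\,\frac{1-\rho^{2p}}{1-\rho^{2p+2}},\qquad \phi_{\pm j}=\frac{e_{\pm p}-\gamma_je_{\pm(p+1)}}{\rho^p(1-\rho\gamma_j)} .
$$
Then $0<\gamma_j<\rho$ and $1-\gamma_j/\rho=\rho^{2p}(1-\rho\gamma_j)$. It follows that $\langle\phi_j,e_i\rangle=\rho^{|i|}$ whenever $i\le0$ or $i>p$. Substituting the definition of $\phi_{j'}$ and using symmetry,
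$$
\langle\phi_j,\phi_{j'}\rangle=1\qquad\text{for all distinct } j,j'\in\{\pm1,\dots,\pm N\}.\tag{7}
$$

We pad the input in the usual way for the even–odd form of PARTITION. Let
$$
\eta=\frac{\rho^{3N}}{2\sum_jb_j},\qquad A_{-j}=\rho^{3j},\qquad A_j=\rho^{3j}+\eta b_j .
$$
Let $c_i$ be the absolute value of coordinate $i$ of $\sum_{j\ne0}A_j\phi_j$. Thus $c_{\pm3j}\in[1,2]$ and $c_{\pm(3j+1)}\in(0,1/4)$, and for now all other $c_i$ vanish.

For $p=3j$, the sign of $\tau_{p+1}$ enters $q$ only through a term $2\tau_{p+1}(\rho\tau_p+\omega)$. Here $\omega$ comes from coordinates at distance at least two, so
$$
|\omega|\le\frac{4\rho^2}{1-\rho}=\frac1{14}<\rho|\tau_p| .
$$
At a minimizer, $\tau_p$ and $\tau_{p+1}$ therefore have opposite signs. The same holds on the negative side. So every minimizer has the form $\sum_{j\neq0}\sigma_jA_j\phi_j$, and all vectors of this form are feasible. By (7), their values are
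$$
q_0+\Big(\sum_{j\ne0}\sigma_jA_j\Big)^2,\qquad q_0=\sum_{j\neq0}A_j^2\big(\langle\phi_j,\phi_j\rangle-1\big).
$$

If $\sigma_j=\sigma_{-j}$ for some $j\geq 1$, the smallest such $j$ gives
$$
\Big|\sum_{l\ne0}\sigma_lA_l\Big|\ge2\rho^{3j}(1-1/511)-\rho^{3N}/2\ge\eta .
$$
Otherwise the sum equals $\eta\sum_{j\ge1}\sigma_jb_j$. Hence $\min q=q_0$ for a yes-instance, and $\min q\ge q_0+\eta^2$ for a no-instance.

Now replace each zero $c_i$ by $\zeta=\eta^2/(18k)$, where $k=6N+3$. Since $\sum_j\rho^{|i-j|}\le9/7$, every value of $q$ changes by at most $4\cdot\frac97k\zeta<\eta^2/3$. Finally, multiply $c$ by an integer $\Lambda\ge2/\eta$ that clears denominators, and take $Q=\Lambda^2(q_0+\eta^2/3)$. All numbers have polynomial length. ∎

#### A.2.2 Blocks and windows

Given positive integers $c_1,\dots,c_k$, we build a data set with parameters $R$ and $H$.

The $i$-th *window* consists of the three times $9i+\xi/H$, with $\xi\in\{-c_i,0,c_i\}$. The remaining times form *blocks* $G_0,\dots,G_k$, which alternate with the windows. Each block will contain two points at distance one, and will lie at distance at least 3 from $9,18,\dots,9k$. The responses are
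$$
y=S+z+R\pi,\qquad S(x)=H(x+20)+2H\sum_{i=1}^k(x-9i)_+ .
$$
Here $z=c_i$ at the time $9i$ for $1\le i\le k$, and $z=0$ elsewhere. The blocks and the vector $\pi$, whose entries satisfy $|\pi_t|\le7$, are specified below for each loss. Let $S_0,\dots,S_k$ be the affine pieces of $S$.

A *configuration* is a list of affine functions $\ell_0,\dots,\ell_k$. For $1\le i\le k$, write
$$
u_i=\ell_{i-1}(9i),\quad v_i=\ell_i(9i),\quad w_i=\frac{u_i+v_i}2,\quad\tau_i=\frac{u_i-v_i}2 .
$$
Define a vector $g$ by $g=\ell_i$ on $G_i$, and $g=w_i+|\xi-\tau_i|-c_i$ at the point $\xi$ of window $i$. We call $g-R\pi$ the *ideal residual*, and its squared or absolute loss the *ideal loss*. Neither depends on $H$.

The three values $g_-,g_0,g_+$ in window $i$ satisfy
$$
g_--g_0+g_+=w_i+\big||\tau_i|-c_i\big|.\tag{8}
$$
When $|\tau_i|=c_i$, they equal $u_i,w_i,v_i$.

**Lemma 4.** *Let $M\ge7R+\max_ic_i$ and $H\ge5M$.*

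*(a) Suppose $f\in\mathcal F$, $m(f)\le k$ and $\|f-y\|_\infty\le M$. Then $m(f)=k$, and some configuration has ideal residual within $4M^2/H$ of $f-y$ in every coordinate.*

*(b) Suppose a configuration has $|\tau_i|=c_i$ for all $i$, and slopes at most $M$ in absolute value. Then some increasing convex $f\in\mathcal F_0$ with $m(f)=k$ satisfies the same approximation.*

*Proof.* At the point $\xi$ of window $i$, we have $S_{i-1}-S=-\xi-|\xi|$, $S_i-S=\xi-|\xi|$ and $|\xi|+z=c_i$.

(a) At all sampling times, $|f-S|\le2M$. Consider the interval from the last point of $G_{i-1}$ to the first point of $G_i$. At $9i$, the function $S$ lies at least $3H>4M$ below its chord over this interval. So $f$ has a break in the interior of the interval. These $k$ intervals account for all the breaks.

Let $S_i+\ell_i$ be the piece of $f$ that covers $G_i$. The two points at distance one show that $|\ell_i'|\le4M$. Since $2H>8M$, every break is convex, and $f$ is the maximum of the two adjacent pieces on each window. Up to an error of $4M^2/H$, the value of $f-S-z$ there is
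$$
\max(u_i-\xi,\ v_i+\xi)-c_i=w_i+|\xi-\tau_i|-c_i .
$$
On the blocks there is no error.

(b) Put the breaks at the sampling times $\beta_i=9i+\tau_i/H$. Define affine functions $\widetilde\ell_i$ by $\widetilde\ell_{i-1}(\beta_i)=u_i$ and $\widetilde\ell_i(\beta_i)=v_i$, keeping the slopes of $\ell_0$ and $\ell_k$. Since $(S_i-S_{i-1})(\beta_i)=u_i-v_i$, the pieces $S_i+\widetilde\ell_i$ join continuously.

On the $i$-th piece, $|\widetilde\ell_i-\ell_i|\le M^2/H$. This gives the approximation, with error at most $2M^2/H$. Also $|\widetilde\ell_i'|\le2M$, so $f$ is increasing and convex. ∎

For each loss we now construct a number $K\ge1$ with the following property.

**(P)** For a yes-instance, some configuration with $|\tau_i|=c_i$ and slopes bounded by $R$ has ideal loss at most $K-1$. For a no-instance, every configuration has ideal loss at least $K+2$.

#### A.2.3 Squared error

Take $c$ and $Q$ from Lemma 3, and make the following choices.

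- For $0<i<k$, let $G_i=\{9i+4,9i+5\}$, with $\pi=(1,1)$.
- Let $G_0=\{9-d\}$ and $G_k=\{9k+d\}$ for $d=6,7,13,14$, with $\pi=7,-6,0,0$, respectively.
- In each window, let $\pi=(-2,2,-2)$.

The blocks contribute $\sum_i(u_i+v_i)=2\sum_iw_i$ to the Euclidean inner product of $g$ and $\pi$. By (8),
$$
\|g-R\pi\|^2=R^2\|\pi\|^2+\|g\|^2+4R\sum_i\big||\tau_i|-c_i\big|.\tag{9}
$$

**Lemma 5.** *For fixed $\tau$ with $|\tau_i|=c_i$, the minimum of $\|g\|^2$ is $\frac{35}9q(\tau)-\|c\|^2$.*

*Proof.* The free parameters are $u_1,\dots,u_k$ and the two outer slopes. The four values of $d$ have sum 40 and sum of squares 450. After minimizing over the outer slopes, $G_0$ and $G_k$ therefore contribute $\frac49u_1^2$ and $\frac49v_k^2$. Window $i$ contributes $u_i^2+w_i^2+v_i^2$. With $d_i=u_{i+1}+v_i/8$, an inner block contributes
$$
\frac{41v_i^2+80v_iu_{i+1}+41u_{i+1}^2}{81}=\frac{320}{81}d_i^2-\frac{31}9u_{i+1}^2+\frac49v_i^2 .
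$$
Substituting $w_i=u_i-\tau_i$ and $v_i=u_i-2\tau_i$, the total is
$$
\frac{35}9u_1^2+\frac{320}{81}\sum_{i<k}d_i^2-\frac{70}9\sum_iu_i\tau_i+\frac{61}9\|c\|^2.\tag{10}
$$

Let $r=-1/8$ and $\psi_i=\sum_{j\ge i}r^{j-i}\tau_j$, so that $\tau_i=\psi_i-r\psi_{i+1}$ with $\psi_{k+1}=0$. Then
$$
q(\tau)=\|c\|^2+2r\sum_i\tau_i\psi_{i+1}=\psi_1^2+\frac{63}{64}\sum_{i\ge2}\psi_i^2 .
$$
Since $u_{i+1}-ru_i=d_i-2r\tau_i$, summation by parts gives
$$
\sum_iu_i\tau_i=u_1\psi_1+\sum_{i<k}d_i\psi_{i+1}-\big(q(\tau)-\|c\|^2\big).
$$
The variables $u_1,d_1,\dots,d_{k-1}$ are unconstrained. The terms of (10) that involve them have minimum
$$
-\frac{35}9\Big(\psi_1^2+\frac{63}{64}\sum_{i\ge2}\psi_i^2\Big)=-\frac{35}9q(\tau).
$$
The other terms sum to $\frac{70}9q(\tau)-\|c\|^2$. ∎

Put $E=\frac{35}9Q-\|c\|^2$. If $E<0$, Lemma 5 shows that the answer is no, so assume $E\ge0$. Set
$$
R=10\lceil E+4\rceil^2,\qquad K=R^2\|\pi\|^2+E+1 .
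$$
For a yes-instance, Lemma 5 gives a configuration with $|\tau_i|=c_i$ and $\|g\|^2\le E$. Its slopes are bounded by $2\sqrt E\le R$, and (9) bounds its ideal loss by $K-1$.

For a no-instance, suppose some ideal loss is below $K+2$. By (9),
$$
\|g\|^2<E+3,\qquad\sum_i\big||\tau_i|-c_i\big|<\frac{E+3}{4R}.
$$
Move each $\tau_i$ to the nearer of $\pm c_i$, keeping the $w_i$ and the outer slopes fixed. A move of size $\Delta$ changes $g$ by at most $8\Delta$ in $\ell_1$ norm: $3\Delta$ in the window, $\Delta$ in an adjacent inner block, and $4\Delta$ in an adjacent outer block. Lemma 5 then gives
$$
\sqrt{E+35/9}-\sqrt{E+3}\le\frac{2(E+3)}R\le\frac1{5(E+4)} .
$$
The left side is at least $4/(9\sqrt{E+4})$, a contradiction. This proves (P).

#### A.2.4 Absolute error

Here we reduce directly from PARTITION, with $k=N$, $c_i=3b_i$ and $R=2\sum_ic_i$.

- For $0\le i\le k$, let $G_i$ contain $9i+3.5,\ 9i+4,\ 9i+4.5,\ 9i+5$, with $\pi=(1,-1,0,1)$.
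- Add the time $0$ to $G_0$ and the time $9k+9$ to $G_k$, both with $\pi=0$.
- In each window, let $\pi=(-1,1,-1)$.

Write $v_0=\ell_0(0)$, $u_{k+1}=\ell_k(9k+9)$ and $h_i=\ell_i(9i+4.5)=(v_i+u_{i+1})/2$. Block $G_i$ contributes $h_i$ to the inner product of $g$ and $\pi$. Where $\pi_t=\pm1$, we have $|g_t-R\pi_t|\ge R-\pi_tg_t$, with equality if $|g_t|\le R$. By (8),
$$
\|g-R\pi\|_1-R\|\pi\|_1\ge\sum_{i=0}^k|h_i|+\sum_{i=1}^k\big||\tau_i|-c_i\big|+|v_0|+|u_{k+1}|-\frac{v_0+u_{k+1}}2.\tag{11}
$$
We also have the identity
$$
\sum_{i=1}^k(-1)^i\tau_i=\frac{v_0+(-1)^ku_{k+1}}2-\sum_{i=0}^k(-1)^ih_i.\tag{12}
$$
So the right side of (11) is at least
$$
\Big|\sum_i(-1)^i\tau_i\Big|+\sum_i\big||\tau_i|-c_i\big|\ \ge\ \min_\sigma\Big|\sum_i\sigma_ic_i\Big| .
$$
For a no-instance, this is at least 3.

For a yes-instance, choose $\tau_i=\pm c_i$ with $\sum_i(-1)^i\tau_i=0$. Set $v_0=0$, $u_{i+1}=-v_i$ and $v_i=u_i-2\tau_i$. All $h_i$ vanish, and (12) gives $u_{k+1}=0$. All slopes and all entries of $g$ are bounded by $R$, so both sides of (11) are zero. Thus (P) holds with $K=R\|\pi\|_1+1$.

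#### A.2.5 Completion of the proofs

For either loss, set
$$
\lambda=K+2,\qquad M=\lceil(k+2)\lambda\rceil+7R+\max_ic_i,\qquad H=400M^4 .
$$
The data have polynomial length and satisfy A1 with $\kappa=6$. There are at most $13M$ observations. For residuals bounded by $M$, the approximation in Lemma 4 therefore changes the loss by at most $13M\cdot3M\cdot4M^2/H<1/2$. By (P) and Lemma 4:

- for a yes-instance, some convex $f\in\mathcal F_0$ has $m(f)=k$ and $L(f)\le K$;
- for a no-instance, every $f\in\mathcal F$ with $m(f)\le k$ has $L(f)>K+1$.

This proves hardness of all the constrained problems.

Next suppose $L(f)+\lambda(m(f)+1)\le K+1+\lambda(k+1)$. Since $\lambda>K+1$, we have $m(f)\le k$. Also $L(f)\le M$, so Lemma 4(a) forces $m(f)=k$, and hence $L(f)\le K+1$. Thus the penalized optimum exceeds $K+1+\lambda(k+1)$ for a no-instance. For a yes-instance it is at most $K+\lambda(k+1)$. This proves hardness of the penalized problems. An output satisfying (5) with $\varepsilon=1/\{\lambda(k+1)\}$ also separates the two cases, which completes the proof of Theorem 2.

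For Corollary 1, keep the notation $x_0,x_T$ for the ends of the design above, so that $-5\le x_0\le0$. Add the observations $(-31,0)$ and $(-30,0)$, and allow $k+1$ hidden units.

For a yes-instance, extend the fit $f$ linearly to the left. Its first piece is $H(x+20)+O(M)$ on $[-31,0]$, and it crosses zero in $(-30,-5)$. Thus $\max(f,0)$ is a positive combination of $k+1$ functions $(x-\beta)_+$, and it has loss at most $K$.

Conversely, a network of this width has at most $k+1$ breaks. If its loss is at most $K+1$, it cannot be affine on $[-31,x_0]$. Indeed, its slope there would be bounded by $2M$, whereas $y_0\ge15H-M$. It therefore has at most $k$ breaks in $(x_0,x_T)$, which is impossible for a no-instance. ∎

### A.3 Proof of Theorem 3

Noise makes it unlikely that two distant fits are both nearly optimal, while nearby fits that are nearly optimal have the same breaks. Passing from approximate to exact solutions by such an isolation property follows Beier and Vöcking [6]. We prove the version needed here.

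Let $f^*$ minimize $F_\lambda$ over $\mathcal F_0$, with value $F^*(y)$. By Theorem 1, $F_\lambda(\widehat f)\le F^*(y)+\delta$, where $\delta=\varepsilon\lambda T$. Put $\vartheta=\sqrt\lambda/(4T^{3/2})$ and $h=\delta/\vartheta$.

*Isolation.* The function
$$
\Phi(y)=\|y\|^2-F^*(y)=\max_{f\in\mathcal F_0}\{2\langle y,f\rangle-\|f\|^2-\lambda(m(f)+1)\}
$$
is convex. Hence $\Delta_t=\Phi(y+he_t)+\Phi(y-he_t)-2\Phi(y)\ge0$. Inserting $\widehat f$ and $f^*$ in the two shifted maxima gives
$$
\Delta_t\ge2h|\widehat f(t)-f^*(t)|-\delta .
$$

As a function of $y_t$ alone, $F^*$ ranges in an interval of length at most $3\lambda$, because three extra breaks suffice to fit observation $t$ exactly. The second difference, with step $h$, of the density of $y_t$ has integral zero and $L^1$ norm at most $h^2\,\mathbb E|Z_t^2-1|/\sigma^2\le h^2/\sigma^2$. Therefore
$$
\mathbb E\Delta_t\le2h^2+\frac{3\lambda h^2}{2\sigma^2}\le2h^2(1+\lambda/\sigma^2).
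$$
Markov's inequality and a union bound now give
$$
\mathbb P\big(\|\widehat f-f^*\|_\infty\ge\vartheta\big)\le(T+1)\frac{2\delta}{\vartheta^2}(1+\lambda/\sigma^2)\le\alpha .
$$

*Identification of the breaks.* Suppose $\|\widehat f-f^*\|_\infty<\vartheta$, and let the slope of $f^*$ change by $d\neq0$ at $t$. Subtracting $d(x-t)_+$ removes this break. The residual of $f^*$ is orthogonal to $(x-t)_+$, so the loss rises by at most $d^2T^3$. Optimality gives $|d|\ge4\vartheta$. The second differences of $\widehat f$ and $f^*$ differ by less than $4\vartheta$, so every break of $f^*$ is a break of $\widehat f$.

By Step 4, $\widehat f$ is then the projection of $y$ onto a subspace containing $f^*$. Consequently
$$
0\le L_2(f^*)-L_2(\widehat f)=\|\widehat f-f^*\|^2\le\lambda/8 .
$$
An additional break in $\widehat f$ would give $F_\lambda(\widehat f)\ge F^*+7\lambda/8>F^*+\delta$. So the two fits have the same breaks, and $\widehat f$ is optimal. The cost follows from (4). ∎
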